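\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\D}{\mathcal{D}^{\mu,p}}
\newcommand{\W}{\dot W^{\mu,p}}
\newcommand{\Lc}{\mathrm{Lip}_c}
\newcommand{\eps}{\varepsilon}

\title[Homogeneous Sobolev spaces with L\'evy kernels]{Characterisation of homogeneous Sobolev spaces with general L\'evy kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the completion of $C_c^\infty(\R^n)$ for the $p$-energy of a general, possibly singular, L\'evy measure, with $1\le p<\infty$. A local term is allowed. The only assumption is that the symbol $\psi$ of the energy stays away from zero at infinity. The completion is a space of distributions if and only if $1/\psi$ belongs to the Lorentz space $L^{1,1/(p-1)}$ near the origin. Otherwise it consists of classes modulo constants. This extends the characterisation of Brasco, G\'omez-Castro and V\'azquez beyond fractional kernels, and the Chung--Fuchs criterion beyond $p=2$. We also find necessary and sufficient conditions for the embeddings into $L^q$, into $L^\infty$ and into continuous functions. The main tool is a Faber--Krahn--type inequality involving the sublevel sets of $\psi$.
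\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Nonlocal Sobolev seminorms}
Let $n\ge1$ and $1\le p<\infty$. We fix a Borel measure $\nu$ on $\R^n\setminus\{0\}$ with
\[
\int\min\{1,|h|^p\}\,d\nu(h)<\infty,
\]
and a finite Borel measure $\sigma$ on $\mathbb S^{n-1}$, not both zero. We call $\mu=(\nu,\sigma)$ the \emph{kernel}. With $\delta_hu=u(\cdot+h)-u$, we consider the seminorm
\begin{equation}\label{energy}
[u]=\left(\int\|\delta_hu\|_p^p\,d\nu(h)+\int\|\partial_\theta u\|_p^p\,d\sigma(\theta)\right)^{\frac1p}.
\end{equation}
It is defined for every tempered distribution, if we set $\|f\|_p=\infty$ for $f\notin L^p(\R^n)$. We put
\[
X=\{u\in\Sw'(\R^n;\R):[u]<\infty\}.
\]
The choice $d\nu=s(1-s)|h|^{-n-sp}dh$, $\sigma=0$ gives the Gagliardo--Slobodecki\u{\i} seminorm of order $s\in(0,1)$. For $\nu=0$ and a suitable uniform $\sigma$ we get $\|\nabla u\|_p$, the case $s=1$.

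The \emph{symbol} of the kernel and its distribution function are
\[
\psi(\xi)=\int|e^{2\pi i\xi\cdot h}-1|^p\,d\nu(h)+\int|2\pi\,\xi\cdot\theta|^p\,d\sigma(\theta),\qquad V(t)=|\{\xi\in\R^n:\psi(\xi)\le t\}|.
\]
Our nondegeneracy assumption is
\begin{equation}\label{H}\tag{H}
\liminf_{|\xi|\to\infty}\psi(\xi)>0.
\end{equation}
It says precisely that $V$ is not identically $+\infty$. It holds whenever $\nu$ has a nonzero absolutely continuous part (Remark \ref{rem:H}), and for many singular measures too.

\subsection{Motivation and earlier work}
Suppose that we want to minimise $u\mapsto\frac1p[u]^p-\int fu\,dx$ over the whole space, with $f\in C_c^\infty$. The functional does not control $\|u\|_p$. One is thus led to complete $C_c^\infty$ with respect to $[\,\cdot\,]$ alone, and to ask what the elements of the completion are. For local quadratic energies the question goes back to Deny and Lions \cite{DL} and to H\"ormander and Lions \cite{HL}.

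Brasco, G\'omez-Castro and V\'azquez \cite{BGV} answered it for the seminorms of order $s\in(0,1]$. The completion is a function space if $sp<n$ or $s=p=n=1$. In all other cases it is a space of H\"older or $BMO$ functions modulo constants. Related results cover Bessel potential spaces \cite{MPS}, power weights and higher orders \cite{BK}, and special Lipschitz domains \cite{Ga}. In these works the alternative is decided by a scaling exponent.

A general kernel has no such exponent. For $p=2$, Plancherel's identity gives $[u]^2=\int\psi|\hat u|^2d\xi$, and the answer is classical: the completion is a function space exactly when $1/\psi$ is integrable near the origin. This is the Chung--Fuchs transience criterion, see \cite{CF,PS} and \cite[Section 1.5]{FOT}.

For $p\ne2$ the symbol no longer represents the energy. The alternative itself has been established abstractly for nonlinear Dirichlet forms \cite{SZ}, and it has many potential-theoretic reformulations on graphs \cite{AFS}. These results do not say on which side a given kernel lies. For absolutely continuous kernels, Foghem \cite{Fo} gave sufficient conditions for Sobolev--Orlicz inequalities in terms of the tail or the rearrangement of the density. Arora and Jarohs \cite{AJ} obtained such embeddings for $p=2$, and proved them optimal under a further condition. Estimates of $L^p$ profiles for particular families of jump measures on groups are in \cite{SCZ}. We know of no earlier explicit necessary and sufficient condition for general kernels when $p\neq2$.

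\subsection{Completions}
The seminorm \eqref{energy} is a norm on $C_c^\infty(\R^n)$, since a nonzero compactly supported function has no periods. We denote the completion by $\D$. Its elements are classes of Cauchy sequences $(u_m)\subset C_c^\infty$, two sequences being equivalent if $[u_m-v_m]\to0$. The norm of a class is $\lim_m[u_m]$. We say that $\D$ \emph{is a space of distributions} if the inclusion of $C_c^\infty$ into the distributions extends to a continuous injection of $\D$.

\subsection{Main results: the two ranges}
Let $p'$ be the conjugate exponent of $p$. All our criteria are expressed through
\[
J(a,b)=\left\|\Big(\frac{V(t)}{t}\Big)^{\frac1p}\right\|_{L^{p'}((a,b),\,dt/t)},\qquad 0\le a<b\le\infty.
\]
We call the kernel \emph{hyperbolic} if $J(0,t_0)<\infty$ for some $t_0>0$, and \emph{parabolic} otherwise. For $p>1$, hyperbolicity means
\[
\int_0^{t_0}\Big(\frac{V(t)}{t}\Big)^{\frac1{p-1}}\frac{dt}{t}<\infty\quad\text{for some }t_0>0.
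\]
Under \eqref{H}, this is the condition $1/\psi\in L^{1,\frac1{p-1}}(B_1)$, written in terms of the distribution function. Assume \eqref{H}, and let $\varphi$ be a standard mollifier.

\subsubsection*{\sc Hyperbolic case} The completion is a space of distributions:
\[
\D\simeq\{u\in X: u*\varphi\in C_0(\R^n)\},
\]
where $C_0$ denotes the continuous functions vanishing at infinity. See Theorem \ref{thm:hyp}. For $p=1$ every kernel satisfying \eqref{H} is in this case.

\subsubsection*{\sc Parabolic case} There are test functions that tend to $1$ locally uniformly while their energy tends to $0$. The completion is not a space of distributions, and
\[
\D\simeq X/\R,
\]
see Theorem \ref{thm:par}.

\subsubsection*{\sc Embeddings} The elements of $X$ lie in $L^p_{\rm loc}$ if $\nu$ is not singular, or if $V$ grows at most polynomially (Lemma \ref{lem:fun}). They are all continuous if and only if $J(1,\infty)<\infty$ (Corollary \ref{cor:cont}). Moreover, for $p<q<\infty$,
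\[
\sup_{u\in C_c^\infty\setminus\{0\}}\frac{\|u\|_\infty}{[u]}\asymp J(0,\infty),\qquad
\sup_{u\in C_c^\infty\setminus\{0\}}\frac{\|u\|_q^p}{[u]^p}\asymp\sup_{t>0}\frac{V(t)^{1-\frac pq}}{t}.
\]
The comparison constants depend only on $p$ and $q$, and not on the kernel or the dimension (Theorems \ref{thm:sup} and \ref{thm:sob}).

\smallskip
For the seminorms of \cite{BGV} one has $V(t)=c\,t^{n/(sp)}$, and we recover all their cases in Section \ref{sec:ex}. The exception $s=p=n=1$ gets a simple explanation: when $sp=n$ the function $V(t)/t$ is constant, and a nonzero constant lies in $L^{p'}(dt/t)$ only for $p=1$.

\begin{remark}
For $p=2$ the criteria above are essentially known. Besides the references already given, see \cite{Va} for the Sobolev inequality and \cite{Ke} for the polarity of points. The novelty lies in $p\ne2$. We borrow several techniques. Slicing a function along its levels is the truncation method of Maz'ya \cite{Ma}, in the form of \cite{BCLS}. Lemmas \ref{lem:Eto} and \ref{lem:toE} adapt the duality between Bohr sets and large spectra from additive combinatorics, see \cite[Chapter 4]{TV}, \cite{GS} and \cite{NV}. Lemma \ref{lem:dens} is the usual mean ergodic argument.
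\end{remark}

\subsection{Plan of the paper}
Section \ref{sec:2} contains the tools, in particular the Faber--Krahn--type inequality of Theorem \ref{thm:FK} and the test functions of Lemma \ref{lem:test}. The hyperbolic and parabolic cases are treated in Sections \ref{sec:3} and \ref{sec:4}. Section \ref{sec:5} is about embeddings and examples, and Section \ref{sec:6} lists some questions. Two appendices collect the approximation lemmas.

\section{Preliminaries}\label{sec:2}

\subsection{The symbol and the local regularity of $X$}
We regard $\mu$ as a measure on the disjoint union of $\R^n\setminus\{0\}$ and $\mathbb S^{n-1}$. For a point $z$ of this union, $D_z$ stands for $\delta_h$ or $\partial_\theta$, and $m_z(\xi)$ for its Fourier multiplier. Here $\hat f(\xi)=\int f\,\overline{e_\xi}\,dx$ with $e_\xi(x)=e^{2\pi i\xi\cdot x}$. Thus
\[
[u]^p=\int\|D_zu\|_p^p\,d\mu(z),\qquad\psi(\xi)=\int|m_z(\xi)|^p\,d\mu(z).
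\]
The function $\psi$ is continuous and even, $\psi(0)=0$, and $\psi^{1/p}$ is subadditive. In particular $V>0$. We also have
\begin{equation}\label{basic}
[u]\le C\|u\|_{W^{1,p}},\qquad [u*\phi]\le\|\phi\|_1[u]\quad\text{for }\phi\in\Sw.
\end{equation}
We take $\varphi\in C_c^\infty(B_1)$ nonnegative with integral $1$, and set $\varphi_r=r^{-n}\varphi(\cdot/r)$. The space of compactly supported Lipschitz functions is $\Lc$. The decreasing rearrangement of $u$ is $u^*(v)=\inf\{\lambda\ge0:|\{|u|>\lambda\}|\le v\}$. By mollification, the inequalities below have the same best constants on $\Lc$ and on $C_c^\infty$.

For $I\subset\Z$ we put
\[
a_i=2^{-i}V(2^i),\qquad\Sigma(I)=\big\|(a_i^{1/p})\big\|_{\ell^{p'}(I)}.
\]
Since $V$ is monotone, we have, with constants depending only on $p$,
\begin{equation}\label{dyadic}
J(\tau,\infty)\asymp\Sigma(\{i:2^i\ge\tau\})\qquad\text{for every }\tau\ge0.
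\end{equation}
Likewise, the kernel is hyperbolic if and only if $\Sigma(\{i\le i_0\})<\infty$ for some $i_0$.

\begin{remark}\label{rem:H}
Clearly \eqref{H} makes $V(t)$ finite for small $t$. Conversely, let $V(t)<\infty$. The set $E=\{\psi<2^{-p}t\}$ is a neighbourhood of $0$ and $E+E\subset\{\psi\le t\}$. Hence $E$ is bounded, which gives \eqref{H}. If $\nu\ge g\,dh$ with $0\le g\in L^1\setminus\{0\}$, then Jensen's inequality gives $\psi(\xi)\ge c\,(\int(1-\cos2\pi\xi\cdot h)\,g\,dh)^p$. In this case \eqref{H} follows from the Riemann--Lebesgue lemma.
\end{remark}

\begin{lemma}\label{lem:symbol}
Assume \eqref{H}. There are $R,c>0$ such that, for all $\xi\in\R^n$,
\begin{equation}\label{span}
\int_{|h|\le R}|\xi\cdot h|^p\,d\nu+\int|\xi\cdot\theta|^p\,d\sigma\ge c|\xi|^p\qquad\text{and}\qquad\psi(\xi)\ge c\min\{1,|\xi|^p\}.
\end{equation}
In particular, the kernel is hyperbolic if $p=1$ or $p<n$.
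\end{lemma}
\begin{proof}
The zeros of $\psi$ form a bounded subgroup, so $\psi>0$ away from the origin. The vectors annihilating the first expression in \eqref{span} form a subspace, which decreases as $R$ grows. A vector lying in all these subspaces is a zero of $\psi$. Hence the subspace is trivial for some $R$, and the first inequality follows by homogeneity and compactness.

For $|\xi|\le1/(2R)$ and $|h|\le R$ we have $|e_\xi(h)-1|\ge4|\xi\cdot h|$, which gives the second inequality for these $\xi$. For the others it follows from continuity, positivity and \eqref{H}. Thus $V(t)\le Ct^{n/p}$ for small $t$, which proves the last claim.
\end{proof}

\begin{lemma}\label{lem:grad}
Assume \eqref{H} and let $\phi\in\Sw$. There is $C_\phi$ such that
\begin{equation}\label{grad}
\|\nabla(u*\phi)\|_p\le C_\phi[u]\qquad\text{for every }u\in X.
\end{equation}
In particular, $[u]=0$ only for constant $u$. If $\int\phi=0$, then $u*\phi\in L^p\cap C_0$ and
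\begin{equation}\label{meanzero}
\|u*\phi\|_p+\|u*\phi\|_\infty\le C_\phi[u].
\end{equation}
\end{lemma}
\begin{proof}
We allow complex values in this proof. Let $R$ be as in \eqref{span} and $r_0=1/(4R)$.

\smallskip\noindent{\bf Part 1: low frequencies.}
Let $[w]<\infty$ and $\operatorname{supp}\hat w\subset B_{r_0}$. Take $\chi\in C_c^\infty(B_{2r_0})$ equal to $1$ on $B_{r_0}$. The functions
\[
\hat K_h(\xi)=\chi(\xi)\,\frac{2\pi i\,\xi\cdot h}{e^{2\pi i\xi\cdot h}-1},\qquad|h|\le R,
\]
form a bounded subset of $C_c^\infty$, so $\|K_h\|_1\le C$. Since $h\cdot\nabla w=K_h*\delta_hw$, we get $\|h\cdot\nabla w\|_p\le C\|\delta_hw\|_p$. We apply \eqref{span} to the real and imaginary parts of $\nabla w(x)$ and integrate in $x$. This gives $\|\nabla w\|_p\le C[w]$.

\smallskip\noindent{\bf Part 2: the other frequencies.}
Let $[w]<\infty$ and $\operatorname{supp}\hat w\subset B_r(\eta)$, where $|\eta|\ge r_0/2$ and $r\le r_0/4$. For each $\xi\ne0$ we have $\psi(\xi)>0$, so there is $z$ with $m_z(\xi)\ne0$ and $D_zw\in L^p$. A finite partition of unity then gives $\hat w=\sum_l(\chi_l/m_{z_l})\widehat{D_{z_l}w}$, with $\chi_l/m_{z_l}\in C_c^\infty$. Hence $w\in L^p$.

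Write $w=e_\eta g$. Bernstein's inequality $\|\nabla g\|_p\le Cr\|g\|_p$ yields $[g]\le\omega(r)\|w\|_p$, where
\[
\omega(r)^p=\int\min\{2,Cr|h|\}^p\,d\nu+(Cr)^p\sigma(\mathbb S^{n-1})\to0\qquad\text{as }r\to0.
\]
By the product rule, $|D_zw-m_z(\eta)w|=|D_zg|$. Minkowski's inequality gives
\[
\psi(\eta)^{1/p}\|w\|_p\le[w]+\omega(r)\|w\|_p.
\]
By Lemma \ref{lem:symbol}, we can fix $r$, independently of $\eta$, so that $\|w\|_p\le C[w]$.

\smallskip\noindent{\bf Part 3: conclusion.}
Take $\chi_0\in C_c^\infty(B_{r_0})$ equal to $1$ on $B_{3r_0/4}$. Take also $\zeta\in C_c^\infty(B_r)$ whose translates along some lattice add up to $1$. Define $\hat\phi_{\rm low}=\chi_0\hat\phi$, and $\hat\phi_\eta=\zeta(\cdot-\eta)(1-\chi_0)\hat\phi$ for $\eta$ in the lattice. Then $\phi=\phi_{\rm low}+\sum_\eta\phi_\eta$ in $\Sw$, only terms with $|\eta|\ge r_0/2$ occur, and $\|\nabla\phi_\eta\|_1$ decays rapidly in $\eta$. The first two parts and \eqref{basic} give
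\[
\|\nabla(u*\phi)\|_p\le C\Big(\|\phi_{\rm low}\|_1+\sum_\eta\|\nabla\phi_\eta\|_1\Big)[u],
\]
which is \eqref{grad}. If $\int\phi=0$, then $\phi$ is the divergence of a Schwartz field. Therefore \eqref{grad} bounds $u*\phi$ and each of its derivatives in $L^p$. We conclude with the embedding $W^{n+1,p}\subset C_0$.
\end{proof}

\subsection{Gauges}\label{sec:gauges}
Assumption \eqref{H} is not needed in the rest of this section. A \emph{gauge} is an even subadditive function $\rho:\R^n\to[0,\infty)$ such that $\rho(h)\le L|h|$ for some $L$. Such a function is $L$-Lipschitz. We set
\[
\N(\rho)=\int\rho^p\,d\nu+\int\sup_{\eps>0}\Big(\frac{\rho(\eps\theta)}{\eps}\Big)^p\,d\sigma(\theta),\qquad b_\rho(r)=|\{\rho<r\}|.
\]
We shall use three immediate facts.
\begin{itemize}
\item[(G1)] If $\rho^p\le\int\rho_y^p\,d\lambda(y)$ for gauges $\rho_y$ and a measure $\lambda$, then $\N(\rho)\le\int\N(\rho_y)\,d\lambda(y)$.
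\item[(G2)] The gauge $h\mapsto|e_\xi(h)-1|$ has $\N=\psi(\xi)$. If $\nabla u\in L^p$, then $h\mapsto\|\delta_hu\|_p$ is a gauge with $\N=[u]^p$.
\item[(G3)] If $f=(r-\rho)_+$, then $|\delta_hf|\le\rho(h)$, and $\delta_hf$ vanishes outside a set of measure $2b_\rho(r)$. In particular, $[f]^p\le2b_\rho(r)\N(\rho)$ when $f\in\Lc$.
\end{itemize}
By (G2), plane waves and functions of finite energy both produce gauges. This is how we compare them without a formula for $[u]$ in terms of $\hat u$.

\begin{lemma}[From frequencies to gauges]\label{lem:Eto}
Let $E\subset\{\psi\le t\}\cap B_R$ have positive measure. Then
\[
\rho_E(h)=2\left(\frac1{|E|}\int_E|e_\xi(h)-1|^p\,d\xi\right)^{\frac1p}
\]
is a gauge with $\rho_E(h)\le4\pi R|h|$ and $\N(\rho_E)\le2^pt$. The set $\{\rho_E<1\}$ is bounded and has measure at most $4/|E|$.
\end{lemma}
\begin{proof}
The first assertions follow from Minkowski's inequality, (G1) and (G2). If $\rho_E(h)<1$, then the mean of $\xi\mapsto e_\xi(h)$ over $E$ is within $1/2$ of $1$. Thus $|\widehat{1_E}(h)|>|E|/2$. We conclude by the Riemann--Lebesgue lemma and Plancherel's identity.
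\end{proof}

\begin{lemma}[From gauges to frequencies]\label{lem:toE}
Let $\rho$ be a gauge with $\N(\rho)\le t$, and suppose that $b_\rho(r)\le Kb_\rho(r/4)<\infty$ for some $r>0$ and $K\ge1$. Then
\[
b_\rho(r)\,V(C_Kr^{-p}t)\ge c_K,\qquad\text{where }c_K=\frac1{32K^3},\quad C_K=\Big(\frac4{c_K}\Big)^{\frac p2}.
\]
\end{lemma}
\begin{proof}
Let $b=b_\rho(r)$ and $f=(1-\rho/r)_+$, so that $|\hat f|\le b$ and $\|f\|_2^2\le b$. If $\rho(x)$ and $\rho(y)$ are less than $r/4$, then $f(y)f(x-y)\ge1/4$. Hence $f*f\ge b/(4K)$ on a set of measure at least $b/K$. With $E=\{|\hat f|^2\ge c_Kb^2\}$, we obtain
\[
2c_Kb^3\le\|f*f\|_2^2=\int|\hat f|^4\,d\xi\le c_Kb^3+b^4|E|.
\]
Thus $|E|\ge c_K/b$. For $\xi\in E$ and every $h$, (G3) gives
\[
|e_\xi(h)-1|\le\frac{\|\delta_hf\|_1}{|\hat f(\xi)|}\le\frac{2\rho(h)}{r\sqrt{c_K}}.
\]
By (G1) and (G2), $\psi\le C_Kr^{-p}t$ on $E$.
\end{proof}

A gauge need not be doubling at a prescribed radius. However, the volume drops sharply at each radius where doubling fails, and this pays for the passage to a smaller radius.

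\begin{lemma}\label{lem:radius}
Let $\rho$ be a gauge and $b_j=b_\rho(4^{-j})$, with $b_0<\infty$. Let $\kappa>1$ and $F:[1,\infty)\to(0,\infty)$ be such that, for all $j\ge0$ and $K\ge1$,
\[
b_j\le Kb_{j+1}\quad\Longrightarrow\quad b_j\ge F(K)\,\kappa^{-j}.
\]
Then $b_0\ge F(2\kappa)$.
\end{lemma}
\begin{proof}
Since $\rho$ is Lipschitz, $b_j\ge c\,4^{-nj}$ for some $c>0$. Hence $b_j\le4^{n+1}b_{j+1}$ for infinitely many $j$, and for these $b_j\ge F(4^{n+1})\kappa^{-j}$. It is therefore impossible that $b_j>2\kappa b_{j+1}$ for all $j$. If $j$ is the first index with $b_j\le2\kappa b_{j+1}$, then $b_0\ge(2\kappa)^jb_j\ge F(2\kappa)$.
\end{proof}

\subsection{A Faber--Krahn--type inequality and applications}\label{sec:FK}

\begin{theorem}\label{thm:FK}
For every $d\ge1$ there is $c=c(p,d)>0$ such that the following holds for all $t>0$.
\begin{itemize}
\item[(a)] Every gauge with $\N(\rho)\le t$ satisfies $b_\rho(1)\,\sup_{T\ge t}(t/T)^dV(T)\ge c$.
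\item[(b)] Let $w\in\Lc\setminus\{0\}$ satisfy $|\{w\ne0\}|\le v$ and $[w]^p\le t\|w\|_p^p$. Then there is $i\in\Z$ with
\[
2^i\ge t\qquad\text{and}\qquad v\,V(2^i)\ge c\,(2^i/t)^d.
\]
\end{itemize}
\end{theorem}
\begin{proof}
In (a), call the supremum $M$. We may assume that $M$ and $b_\rho(1)$ are finite. If $b_j\le Kb_{j+1}$, Lemma \ref{lem:toE} gives
\[
b_j\ge\frac{c_K}{V(C_K4^{jp}t)}\ge\frac{c_K}{C_K^dM}\,4^{-jpd}.
\]
Now use Lemma \ref{lem:radius} with $\kappa=4^{pd}$.

For (b), let $\rho(h)=2\|\delta_hw\|_p/\|w\|_p$, so that $\N(\rho)\le2^pt$. Put $G=\{w\ne0\}$. If $\rho(h)<1$, then $\|w(\cdot+h)\|_{L^p(G)}\ge\|w\|_p/2$. On the other hand,
\[
\int_{\R^n}\|w(\cdot+h)\|_{L^p(G)}^p\,dh=|G|\,\|w\|_p^p.
\]
Hence $b_\rho(1)\le2^pv$. By (a), with a new constant $c$, there is $T\ge2^pt$ such that $vV(T)\ge c(T/t)^d$. It remains to choose $2^i\in[T,2T)$.
\end{proof}

Part (b) may produce a level $2^i$ much larger than $t$. The factor $(2^i/t)^d$ makes up for this when we sum over the slices of a function.

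\begin{corollary}\label{cor:levels}
Let $u\in\Lc$, $\tau\ge0$ and $d>1$. Set
\[
\gamma_k=u^*(2^k)-u^*(2^{k+1}),\qquad\mathcal E=[u]^p+\tau\|u\|_p^p.
\]
To each $k\in\Z$ with $\gamma_k>0$ one can assign $t_k>0$ and $i_k\in\Z$ so that
\begin{equation}\label{levels}
\sum_k2^kt_k\gamma_k^p\le\mathcal E,\qquad2^{i_k}\ge t_k\ge\tau,\qquad2^kV(2^{i_k})\ge c\,(2^{i_k}/t_k)^d.
\end{equation}
Moreover, for every $I\subset\Z$,
\begin{equation}\label{sumlevels}
\sum_{k:\,i_k\in I}\gamma_k\le C\,\Sigma(I)\,\mathcal E^{1/p}.
\end{equation}
The constants $c\in(0,1]$ and $C$ depend only on $p$ and $d$.
\end{corollary}
\begin{proof}
Replacing $u$ by $|u|$, we may assume $u\ge0$. Only indices with $\gamma_k>0$ are considered. The slice
\[
u_k=\min\{(u-u^*(2^{k+1}))_+,\gamma_k\}
\]
vanishes outside a set of measure at most $2^{k+1}$, and equals $\gamma_k$ on a set of measure at least $2^k$. Different slices correspond to disjoint intervals of values. Hence $\sum_ku_k\le u$ and $\sum_k|D_zu_k|\le|D_zu|$ almost everywhere. Therefore the positive numbers $\mathcal E_k=[u_k]^p+\tau\|u_k\|_p^p$ satisfy $\sum_k\mathcal E_k\le\mathcal E$.

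Put $t_k=\mathcal E_k/(2^k\gamma_k^p)$. Since $\|u_k\|_p^p\ge2^k\gamma_k^p$, we have $t_k\ge\tau$ and $[u_k]^p\le t_k\|u_k\|_p^p$. Theorem \ref{thm:FK}(b) now gives \eqref{levels}.

For \eqref{sumlevels} we may assume $\Sigma(I)<\infty$. If $i_k\in I$, put $x_k=2^kV(2^{i_k})$. By \eqref{levels}, $x_k\ge c$ and
\[
\frac1{2^kt_k}=\frac{a_{i_k}}{x_k}\,\frac{2^{i_k}}{t_k}\le C\,a_{i_k}\,x_k^{\frac1d-1}.
\]
For fixed $i$, the numbers $x_k$ with $i_k=i$ are distinct terms of a geometric progression of ratio $2$, all at least $c$. As $d>1$, the $\ell^{p'}$ norm of $(2^kt_k)^{-1/p}$ over these $k$ is at most $Ca_i^{1/p}$. Its $\ell^{p'}$ norm over $\{k:i_k\in I\}$ is thus at most $C\Sigma(I)$. H\"older's inequality and the first estimate in \eqref{levels} finish the proof.
\end{proof}

The next construction shows that \eqref{sumlevels} is sharp.

\begin{lemma}\label{lem:test}
Let $I\subset\Z$ be finite and nonempty, $R>0$ and $0\le\tau\le2^{\min I}$. Put $W_i=|\{\psi\le2^i\}\cap B_R|$. There is $u\in\Lc$ with $0\le u\le1$, $u(0)=1$, $|\nabla u|\le4\pi R$ and
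\[
\big([u]^p+\tau\|u\|_p^p\big)^{1/p}\le C(p)\,\big\|\big((2^{-i}W_i)^{1/p}\big)\big\|_{\ell^{p'}(I)}^{-1}.
\]
\end{lemma}
\begin{proof}
Split $I$ into the classes $I_l=\{i\in I:2^l\le W_i<2^{l+1}\}$. For each nonempty class, let $i(l)=\min I_l$ and $y_l=2^{(l-i(l))/p}$. Summing a geometric series in each class, we get
\begin{equation}\label{classes}
\big\|\big((2^{-i}W_i)^{1/p}\big)\big\|_{\ell^{p'}(I)}\le C\|y\|_{\ell^{p'}}.
\end{equation}
Let $\rho_l$ be the gauge of Lemma \ref{lem:Eto} for $E=\{\psi\le2^{i(l)}\}\cap B_R$. Then $f_l=(1-\rho_l)_+$ belongs to $\Lc$ and vanishes outside a set of measure $4\cdot2^{-l}$. We take
\[
u=\sum_l\lambda_lf_l,\qquad\lambda_l\ge0,\quad\sum_l\lambda_l=1.
\]
This function has the required pointwise properties.

Consider finitely many functions $g_l$ such that $|g_l|\le c_l$ and $g_l$ vanishes outside a set $G_l$ of measure at most $8\cdot2^{-l}$. We classify points according to the largest $m$ for which they lie in $G_m$. Young's inequality for convolutions on $\Z$ then gives
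\[
\Big\|\sum_lg_l\Big\|_p^p\le8\sum_m\Big(\sum_{l\le m}2^{-\frac{m-l}p}\,2^{-\frac lp}c_l\Big)^p\le C\sum_l2^{-l}c_l^p.
\]
Applying this to $\lambda_lf_l$ and to $\lambda_l\delta_hf_l$, we find
\[
\|u\|_p^p\le C\sum_l2^{-l}\lambda_l^p,\qquad\|\delta_hu\|_p^p\le C\sum_l2^{-l}\lambda_l^p\rho_l(h)^p.
\]
Since $\N(\rho_l)\le2^{p+i(l)}$ and $\tau\le2^{i(l)}$, (G1) and (G2) yield
\[
[u]^p+\tau\|u\|_p^p\le C\sum_l(\lambda_l/y_l)^p.
\]
By duality, the minimum of the last sum over the admissible $(\lambda_l)$ is $\|y\|_{\ell^{p'}}^{-p}$. We conclude by \eqref{classes}.
\end{proof}

\section{Characterisation in the hyperbolic case}\label{sec:3}

Hyperbolicity gives no information on high frequencies, so we cannot expect a Sobolev inequality. The following estimate takes its place.

\begin{lemma}\label{lem:hyp}
Assume \eqref{H} and let the kernel be hyperbolic. For every $\phi\in\Sw$ there is $C_\phi$ such that
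\[
\|u*\phi\|_\infty\le C_\phi[u]\qquad\text{for every }u\in C_c^\infty.
\]
\end{lemma}
\begin{proof}
By \eqref{meanzero}, it suffices to treat $\phi=\varphi$. We add the surface measure to $\sigma$, and mark the objects attached to the new kernel with a $+$. Then
\[
[w]_+^p=[w]^p+c\|\nabla w\|_p^p,\qquad V_+(t)\le\min\{V(t),Ct^{n/p}\}.
\]
Fix $i_0$ with $\Sigma(\{i\le i_0\})<\infty$. We apply Corollary \ref{cor:levels} for the new kernel to $w=u*\varphi$, with $\tau=0$ and $d=n+1$. In the sum $w^*(1)=\sum_{k\ge0}\gamma_k$, the terms with $i_k\le i_0$ contribute at most $C[w]_+$, by \eqref{sumlevels}. If $i_k>i_0$, the last inequality in \eqref{levels} gives
\[
t_k^d\ge c\,2^{-k}\,2^{i_k(d-n/p)}\ge c'\,2^{-k}.
\]
The first one then gives $\gamma_k\le C\,2^{-k(1-1/d)/p}[w]_+$, which is summable over $k\ge0$. Together with \eqref{basic} and \eqref{grad}, this proves
\[
w^*(1)\le C[w]_+\le C[u].
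\]
Every ball of measure $2$ contains a point where $|w|\le w^*(1)$. Moreover, $\|\nabla w\|_\infty\le C[u]$ by \eqref{meanzero}. Hence $\|w\|_\infty\le C[u]$.
\end{proof}

\begin{theorem}\label{thm:hyp}
Let $1\le p<\infty$. Assume \eqref{H} and let the kernel be hyperbolic. Then
\[
\W=\{u\in X:u*\varphi\in C_0(\R^n)\},
\]
with the norm $[\,\cdot\,]$, is a Banach space in which $C_c^\infty$ is dense. Every Cauchy sequence of test functions converges in $\Sw'$, and passing to the limit defines a linear isometric isomorphism
\[
\Phi:\D\to\W.
\]
In particular, $\D$ is a space of distributions. If $p>1$, then $X=\W\oplus\R$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:grad}, $[\,\cdot\,]$ is a norm on $\W$.

\smallskip\noindent{\bf Part 1: density.}
Let $u\in\W$. Since $\varphi_r-\varphi$ has mean zero, Lemma \ref{lem:grad} shows that $u*\varphi_r\in C_0$. By Lemma \ref{lem:conv}(a), $[u*\varphi_r-u]\to0$ as $r\to0$. Each $u*\varphi_r$ is approximated by elements of $\Lc$ thanks to Lemma \ref{lem:trunc}. These are approximated by test functions, by Lemma \ref{lem:conv}(c).

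\smallskip\noindent{\bf Part 2: Cauchy sequences.}
Let $(u_m)\subset C_c^\infty$ be a Cauchy sequence. By Lemma \ref{lem:hyp}, $u_m*\phi$ converges uniformly for each $\phi\in\Sw$. By the Banach--Steinhaus theorem, $u_m$ converges in $\Sw'$ to some $u$, and $u*\varphi\in C_0$. Lemma \ref{lem:closed} gives $u\in\W$ and $[u_m-u]\to0$.

\smallskip\noindent{\bf Part 3: the isometry.}
Equivalent sequences have the same limit, so $\Phi$ is well defined and linear. It is isometric by Part 2 and surjective by Part 1. Hence $\W$ is complete. Its inclusion into $\Sw'$ is continuous, because the estimate of Lemma \ref{lem:hyp} passes to the limit.

Finally, let $p>1$ and $w\in X$. Lemma \ref{lem:dens} gives test functions with $[u_m-w]\to0$. Their limit $u\in\W$ satisfies $[u-w]=0$, so $w-u$ is constant.
\end{proof}

\begin{remark}
By Lemma \ref{lem:grad}, $\W$ does not depend on the choice of $\varphi$. The last assertion of the theorem can fail for $p=1$. For $[u]=\|u'\|_{L^1(\R)}$, the function $\arctan x$ is a counterexample.
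\end{remark}

\section{Characterisation in the parabolic case}\label{sec:4}

In \cite{BGV}, null sequences come from dilations and from truncated logarithms. Here they are provided by Lemma \ref{lem:test}.

\begin{lemma}\label{lem:null}
Assume \eqref{H} and let the kernel be parabolic. There is $(\eta_m)\subset C_c^\infty$ with $0\le\eta_m\le1$, such that $[\eta_m]\to0$ and $\eta_m\to1$ locally uniformly.
\end{lemma}
\begin{proof}
Let $\eps>0$. By Lemma \ref{lem:symbol}, there is $i_0$ with $\{\psi\le2^{i_0}\}\subset B_\eps$. By parabolicity, there is a finite set $I\subset\{i\le i_0\}$ with $\Sigma(I)\ge1/\eps$. Apply Lemma \ref{lem:test} with $R=\eps$ and $\tau=0$, noting that $W_i=V(2^i)$ on $I$. The resulting function satisfies
\[
[u*\varphi]\le C\eps,\qquad|1-u*\varphi(x)|\le4\pi\eps\,(1+|x|).
\]
Now take $\eps=1/m$.
\end{proof}

\begin{theorem}\label{thm:par}
Assume \eqref{H} and let the kernel be parabolic. Then $\D$ is not a space of distributions. The quotient $X/\R$, with the norm $[\,\cdot\,]$, is a Banach space, and there is a linear isometric isomorphism
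\[
\Phi:\D\to X/\R
\]
that sends each test function to its class modulo constants.
\end{theorem}
\begin{proof}
The sequence of Lemma \ref{lem:null} tends to $0$ in $\D$ and to $1$ in the sense of distributions. This proves the first claim. By Lemma \ref{lem:grad}, $[\,\cdot\,]$ is a norm on $X/\R$.

Let $(u_m)\subset C_c^\infty$ be a Cauchy sequence and $c_m=\int u_m\varphi\,dx$. For $\phi\in\Sw$, the sequence
\[
\int(u_m-c_m)\,\phi\,dx=\int u_m\Big(\phi-\varphi\int\phi\Big)\,dx
\]
is Cauchy by \eqref{meanzero}. Hence $u_m-c_m$ converges in $\Sw'$ to some $u$. Lemma \ref{lem:closed} gives $u\in X$ and $[u_m-u]\to0$. Sending $(u_m)$ to the class of $u$ defines a linear isometry $\Phi$. By Lemma \ref{lem:symbol} we have $p>1$, so $\Phi$ is surjective by Lemma \ref{lem:dens}.
\end{proof}

\section{Embeddings}\label{sec:5}

\subsection{Local integrability}
Each of the two hypotheses below implies \eqref{H}, by Remark \ref{rem:H}.

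\begin{lemma}\label{lem:fun}
Suppose that $\nu$ is not singular with respect to the Lebesgue measure, or that $V(t)\le Ct^d$ for some $d\ge1$ and all $t\ge1$. Then
\[
\sup_{|h|\le1}\|\delta_hu\|_p+\|u-u*\varphi\|_p\le C[u]\qquad\text{for every }u\in X.
\]
In particular $X\subset L^p_{\rm loc}$, and in the hyperbolic case $\W=X\cap(L^p+C_0)$.
\end{lemma}
\begin{proof}
We first bound the supremum when $\nabla u\in L^p$. If this were impossible, (G2) would give gauges $\rho_k$, $k\ge1$, with $\N(\rho_k)\le2^{-k}$ and $\sup_{|h|\le1}\rho_k(h)\ge k$. Put $\rho_0(h)=\min\{1,|h|\}$ and
\[
\varrho_m=\Big(\sum_{k=0}^m\rho_k^p\Big)^{1/p},\qquad\varrho=\sup_m\varrho_m.
\]
The $\varrho_m$ are gauges with $\N(\varrho_m)\le\N(\rho_0)+1$.

In the first case $\varrho$ is finite $\nu$-almost everywhere, hence on a set of positive Lebesgue measure. In the second case, the decreasing sets $\{\varrho_m<1\}\subset B_1$ have measure bounded from below, by Theorem \ref{thm:FK}(a). In both cases some set $\{\varrho\le M\}$ has positive measure. By Steinhaus' theorem, its difference set is a neighbourhood of the origin. Being even and subadditive, $\varrho$ is then bounded on bounded sets, a contradiction.

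Since $\|u-u*\varphi\|_p\le\sup_{|h|\le1}\|\delta_hu\|_p$, the whole estimate holds when $\nabla u\in L^p$. For general $u\in X$, Lemma \ref{lem:grad} allows us to apply it to $u_r=u*\varphi_r$ and to $u_r-u_{r'}$. By Lemma \ref{lem:conv}(a), $\delta_hu_r$ and $u_r-u_r*\varphi$ converge in $L^p$ as $r\to0$, and the estimate passes to the limit.
\end{proof}

\subsection{Boundedness and continuity}

\begin{theorem}\label{thm:sup}
There is $C=C(p)$ such that, for every kernel and every $\tau\ge0$,
\[
\frac1C\,J(\tau,\infty)\le\sup_{u\in C_c^\infty\setminus\{0\}}\frac{\|u\|_\infty}{([u]^p+\tau\|u\|_p^p)^{1/p}}\le C\,J(\tau,\infty).
\]
\end{theorem}
\begin{proof}
We use \eqref{dyadic}. Since $\|u\|_\infty=\sum_k\gamma_k$, the upper bound is \eqref{sumlevels} with $d=2$ and $I=\{i:2^i\ge\tau\}$. For the lower bound, apply Lemma \ref{lem:test} to a finite subset of this $I$. Then let $R\to\infty$ and exhaust $I$.
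\end{proof}

\begin{corollary}\label{cor:cont}
All elements of $X$ are continuous functions if and only if $J(1,\infty)<\infty$. In this case
\begin{equation}\label{morrey}
\|\delta_hu\|_\infty\le C(p)\,J(\tau,\infty)\big([u]+\tau^{1/p}\|\delta_hu\|_p\big)\qquad\text{for }u\in X,\ h\in\R^n,\ \tau>0.
\end{equation}
If $J(0,\infty)<\infty$, then $\D\simeq X\cap C_0$.
\end{corollary}
\begin{proof}
The space $Y=X\cap L^p$, with the norm $\|\cdot\|_p+[\,\cdot\,]$, is complete by Lemma \ref{lem:closed}. Test functions are dense in it by Lemma \ref{lem:conv}(c).

Let $J(1,\infty)<\infty$. Then $Y\subset C_0$, and the upper bound of Theorem \ref{thm:sup} holds on $Y$ for $\tau>0$. Moreover $V(t)\le Ct$ for $t\ge1$. By Lemma \ref{lem:fun}, $u-u*\varphi$ and $\delta_hu$ lie in $Y$ for each $u\in X$. This gives continuity and \eqref{morrey}. It also shows that $u\in C_0$ if and only if $u*\varphi\in C_0$, so the last assertion follows from Theorem \ref{thm:hyp}.

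Conversely, suppose that all elements of $X$ are continuous. By the closed graph theorem, the restriction $Y\to C(\overline{B_1})$ is bounded. By translation invariance, $Y$ embeds into $L^\infty$. Theorem \ref{thm:sup} then gives $J(1,\infty)<\infty$.
\end{proof}

\begin{remark}[Lattices]
Let $\nu\ne0$ be a finite measure on $\Z^n\setminus\{0\}$. Use the counting measure on $\Z^n$, and compute $V$ on the torus $\R^n/\Z^n$. The arguments of Sections \ref{sec:gauges} and \ref{sec:FK} apply in this setting. One replaces $\Lc$ by finitely supported functions, drops the Lipschitz bounds, and uses $b_\rho(r)\ge1$ in Lemma \ref{lem:radius}. The proof of Theorem \ref{thm:sup} then gives, for $p>1$ and with constants depending only on $p$,
\[
\inf_{u(0)=1}\ \sum_{x,h}|u(x+h)-u(x)|^p\,\nu(h)\asymp\left(\int_0^\infty\Big(\frac{V(t)}t\Big)^{\frac1{p-1}}\frac{dt}t\right)^{1-p}.
\]
The infimum, taken over finitely supported $u$, is the $p$-capacity of a point. This decides the $p$-parabolicity, in the sense of \cite{AFS}, of every connected, locally summable, translation invariant graph on $\Z^n$.
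\end{remark}

\subsection{Sobolev inequalities}

\begin{theorem}\label{thm:sob}
Let $0<\alpha\le\beta<1$. Let $\Lambda:(0,\infty)\to(0,\infty)$ be such that $v^\alpha\Lambda(v)$ is nonincreasing and $v^\beta\Lambda(v)$ is nondecreasing, and put $\Lambda(0)=\infty$. Denote by $S$ and $S_w$ the best constants in
\[
\int_0^\infty u^*(v)^p\Lambda(v)\,dv\le S\,[u]^p,\qquad\sup_{v>0}\,v\Lambda(v)u^*(v)^p\le S_w[u]^p,\qquad u\in C_c^\infty.
\]
Then, with constants depending only on $p$, $\alpha$ and $\beta$,
\[
S\asymp S_w\asymp A:=\sup_{t>0}\frac{\Lambda(1/V(t))}t.
\]
\end{theorem}
\begin{proof}
The function $\Lambda$ is a decreasing bijection of $(0,\infty)$. In particular $S_w\le S$.

\smallskip\noindent{\bf Part 1: $S\le CA$.}
Assume $A<\infty$ and apply Corollary \ref{cor:levels} with $\tau=0$ and $d=1/\alpha$. By \eqref{levels} and the monotonicity assumptions,
\[
A\,2^{i_k}\ge\Lambda\Big(\frac1{V(2^{i_k})}\Big)\ge\Lambda\Big(\frac{2^k}c\Big(\frac{t_k}{2^{i_k}}\Big)^d\Big)\ge c\,\frac{2^{i_k}}{t_k}\,\Lambda(2^k).
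\]
So $\Lambda(2^k)\le At_k/c$. With $\omega_k=(2^k\Lambda(2^k))^{1/p}$, this gives $\sum_k(\omega_k\gamma_k)^p\le CA[u]^p$. For $l\ge k$ we have $\omega_k\le2^{-(l-k)(1-\beta)/p}\omega_l$. Hence, by Young's inequality on $\Z$,
\[
\int_0^\infty(u^*)^p\Lambda\,dv\le\sum_k\Big(\omega_k\sum_{l\ge k}\gamma_l\Big)^p\le C\sum_l(\omega_l\gamma_l)^p\le CA[u]^p.
\]

\smallskip\noindent{\bf Part 2: $A\le CS_w$.}
Assume $S_w<\infty$. Let $E\subset\{\psi\le t\}$ be bounded and of positive measure. Put $\rho=\rho_E$ and $b_j=b_\rho(4^{-j})$. The function $(4^{-j}-\rho)_+$ is at least $4^{-j}/2$ on a set of measure $b_{j+1}$. Testing the weak inequality with it and using (G3), we get
\[
b_{j+1}\Lambda(b_{j+1})\le2^{2p+1}\,4^{jp}\,S_w\,t\,b_j.
\]
Define $F(K)$ by $\Lambda(F(K))=2^{2p+1}KS_wt$, and let $\kappa=4^{p/\alpha}$. If $b_j\le Kb_{j+1}$, then
\[
\Lambda(b_j)\le\Lambda(b_{j+1})\le4^{jp}\Lambda(F(K))\le\Lambda(F(K)\kappa^{-j}),
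\]
so $b_j\ge F(K)\kappa^{-j}$. Lemmas \ref{lem:Eto} and \ref{lem:radius} give $4/|E|\ge b_0\ge F(2\kappa)$. Therefore
\[
\Lambda(1/|E|)\le4\Lambda(4/|E|)\le CS_wt.
\]
We conclude by letting $E$ exhaust $\{\psi\le t\}$.
\end{proof}

\begin{corollary}\label{cor:Lq}
Let $p<q<\infty$. The best constant in $\|u\|_q^p\le S_q[u]^p$ on $C_c^\infty$ satisfies
\[
S_q\asymp\sup_{t>0}\frac{V(t)^{1-p/q}}t,
\]
with constants depending only on $p$ and $q$. If it is finite, then $\D\simeq X\cap L^q=X\cap L^{q,p}$.
\end{corollary}
\begin{proof}
Take $\Lambda(v)=v^{p/q-1}$ and recall that $L^{q,p}\subset L^q\subset L^{q,\infty}$. If $S_q<\infty$, then $V(t)\le Ct^{q/(q-p)}$, so \eqref{H} holds and the kernel is hyperbolic. Cauchy sequences converge in $L^{q,p}$, whence $\W\subset L^{q,p}$. The inclusion $X\cap L^q\subset\W$ is clear.
\end{proof}

\subsection{Examples}\label{sec:ex}

\subsubsection*{\sc Fractional kernels}
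For the seminorm of order $s\in(0,1]$ we have $\psi=c|\xi|^{sp}$ and $V=c\,t^{n/(sp)}$. The kernel is hyperbolic exactly when $sp<n$ or $s=p=n=1$. In the first case Corollary \ref{cor:Lq} gives $\D\simeq X\cap L^{np/(n-sp)}$. In the second, Corollary \ref{cor:cont} gives $\D\simeq X\cap C_0$.

In the remaining cases $\D\simeq X/\R$. Lemma \ref{lem:fun} and scaling give $\|\delta_hu\|_p\le C|h|^s[u]$ on $X$. For $sp>n$, the choice $\tau=|h|^{-sp}$ in \eqref{morrey} shows that $X\subset C^{0,s-n/p}$. For $sp=n$, integration over $|h|<2r$ bounds the mean oscillation of $u$ on balls of radius $r$ by $C[u]$, so $X\subset BMO$. These are the characterisations of \cite{BGV}.

\subsubsection*{\sc Radial kernels}
Let $n\ge2$, $p>1$, $\sigma=0$, and let $\nu$ be any rotation invariant measure as above. The spherical mean of $|e^{2\pi ir\theta_1}-1|^p$ is comparable to $\min\{1,r\}^p$. Hence
\[
\psi(\xi)\asymp\Psi(|\xi|),\qquad\text{where }\Psi(\lambda)=\int\min\{1,\lambda|h|\}^p\,d\nu(h),
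\]
and \eqref{H} holds. The finiteness conditions on $J$ are unchanged if we replace $\psi$ by $\Psi(|\cdot|)$. After this replacement, $V(t)^{1/(p-1)}=c\int_{\{\Psi\le t\}}\lambda^{n/(p-1)}\,d\lambda/\lambda$. By Tonelli's theorem, the kernel is hyperbolic if and only if
\[
\int\Big(\frac{\lambda^n}{\Psi(\lambda)}\Big)^{\frac1{p-1}}\frac{d\lambda}\lambda
\]
converges at $0$. The elements of $X$ are all continuous if and only if it converges at $\infty$.

For instance, let $p>n$ and let $\nu$ have density $|h|^{-2n}(\log|h|)^a$ for $|h|\ge2$. Then $\Psi(\lambda)\asymp\lambda^n|\log\lambda|^a$ near $0$, and the kernel is hyperbolic exactly when $a>p-1$. In contrast, $1/\psi$ is integrable near $0$ as soon as $a>1$. Thus the linear test gives the wrong answer here, and the Lorentz exponent is needed.

\subsubsection*{\sc A kernel carried by a curve}
Let $0<s<1$, $\sigma=0$, and let $\nu$ be the image of $|r|^{-1-sp}dr$ under $r\mapsto(r,r^2,\dots,r^n)$. For $n\ge2$ this measure is singular, so criteria based on a density do not apply. The symbol is positive away from $0$, and $\psi(\lambda\xi_1,\dots,\lambda^n\xi_n)=\lambda^{sp}\psi(\xi)$. Hence $V=c\,t^{Q/(sp)}$ with $Q=n(n+1)/2$. We get $\D\simeq X\cap L^{Qp/(Q-sp)}$ for $sp<Q$, and $\D\simeq X/\R$ for $sp\ge Q$. The elements of $X$ are all continuous exactly when $sp>Q$.

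\section{Comments and open questions}\label{sec:6}

\noindent{\bf 1.} Theorems \ref{thm:sup} and \ref{thm:sob} determine the best constants only up to factors independent of the kernel and of the dimension. The exact values and the existence of extremals are not addressed here.

\smallskip\noindent{\bf 2.} The condition $\alpha>0$ in Theorem \ref{thm:sob} excludes the logarithmic gains of integrability studied in \cite{AJ} for $p=2$, although Theorems \ref{thm:hyp} and \ref{thm:par} do apply to those kernels. What is the optimal rearrangement invariant target of $\D$ for an arbitrary hyperbolic kernel?

\smallskip\noindent{\bf 3.} Lemma \ref{lem:fun} gives sufficient conditions for $X\subset L^p_{\rm loc}$. We have not characterised this inclusion for singular kernels whose function $V$ grows faster than every power.

\appendix

\section{Approximation by convolution}

For $u\in\Sw'$, one has $D_zu\in L^p$ exactly when $(D_zu*\varphi_{1/m})_m$ is a Cauchy sequence in $L^p$, and then the norms converge. Together with Fatou's lemma, this shows that the integrands in \eqref{energy} are Borel functions.

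\begin{lemma}\label{lem:conv}
Let $u\in X$.
\begin{itemize}
\item[(a)] $[u*\varphi_r-u]\to0$ as $r\to0$.
\item[(b)] If $p>1$, then $[u*\varphi_r]\to0$ as $r\to\infty$.
\item[(c)] If $u\in L^p$, there is $(u_m)\subset C_c^\infty$ with $\|u_m-u\|_p+[u_m-u]\to0$.
\end{itemize}
\end{lemma}
\begin{proof}
For $f\in L^p$ we have $f*\varphi_r\to f$ in $L^p$ as $r\to0$. If $p>1$, we also have $f*\varphi_r\to0$ in $L^p$ as $r\to\infty$. Indeed, this holds for $f\in L^1\cap L^p$ because $\|\varphi_r\|_p\to0$, and in general by density. Taking $f=D_zu$ and using dominated convergence in $z$, we get (a) and (b). In (c), we have $u*\varphi_r\in W^{1,p}$. We conclude by (a), \eqref{basic} and the density of $C_c^\infty$ in $W^{1,p}$.
\end{proof}

\begin{lemma}\label{lem:closed}
If $(u_m)\subset X$ is Cauchy for $[\,\cdot\,]$ and $u_m\to u$ in $\Sw'$, then $u\in X$ and $[u_m-u]\to0$.
\end{lemma}
\begin{proof}
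Choose a subsequence with $\sum_j[u_{m_{j+1}}-u_{m_j}]<\infty$. For $\mu$-almost every $z$, the sequence $D_zu_{m_j}$ converges in $L^p$, necessarily to $D_zu$. Fatou's lemma gives $[u_m-u]\le\liminf_j[u_m-u_{m_j}]$.
\end{proof}

\begin{lemma}\label{lem:dens}
Assume \eqref{H} and $p>1$. For every $u\in X$ there is $(u_m)\subset C_c^\infty$ with $[u_m-u]\to0$.
\end{lemma}
\begin{proof}
The function $w_m=u*(\varphi_{1/m}-\varphi_m)$ lies in $X\cap L^p$ by \eqref{basic} and \eqref{meanzero}. Parts (a) and (b) of Lemma \ref{lem:conv} give $[w_m-u]\to0$. Part (c) applies to each $w_m$.
\end{proof}

\section{A truncation lemma}

\begin{lemma}\label{lem:trunc}
Let $w\in X\cap C_0\cap C^\infty$. For $\lambda>0$, set $T_\lambda w=\max\{-\lambda,\min\{w,\lambda\}\}$. Then $w-T_\lambda w\in\Lc$, and $[T_\lambda w]\to0$ as $\lambda\to0$.
\end{lemma}
\begin{proof}
The function $w-T_\lambda w$ is locally Lipschitz and vanishes outside the compact set $\{|w|\ge\lambda\}$. Since $\nabla w=0$ almost everywhere on $\{w=0\}$, we have
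\[
|\delta_hT_\lambda w|\le\min\{|\delta_hw|,2\lambda\},\qquad|\partial_\theta T_\lambda w|\le|\partial_\theta w|\,1_{\{0<|w|\le\lambda\}}\quad\text{a.e.}
\]
Dominated convergence finishes the proof.
\end{proof}

\end{document}
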